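# The minimal strong approximation error for SDEs with bounded measurable drift: lower bounds in every dimension and the exact constant at rate 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximation of the solution of $dX=\mu(X)\,dt+dW$ in $\mathbb R^d$ at time 1 from $n$ values of $W$. We show that jumps of $\mu$ on a set of positive $(d-1)$-dimensional measure force an error of order at least $n^{-3/4}$, with probability bounded away from zero. No regularity of $\mu$ is needed. We also prove a lower bound for each individual bounded measurable drift. In dimension one it gives the exact order of the minimal error for every such drift that is Lipschitz outside a compact set. Finally, for a class of drifts of locally bounded variation in any dimension, we determine the exact asymptotic constant of the minimal mean square error.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with completed filtration $(\mathcal F_t)$. Throughout, $\mu:\mathbb R^d\to\mathbb R^d$ is Borel and $K=\sup|\mu|<\infty$. The equation
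$$X^x_t=x+\int_0^t\mu(X^x_s)\,ds+W_t \tag{1}$$
has a pathwise unique strong solution [21]. Fix $x_0$ and write $X=X^{x_0}$.

Let $\mathcal M_n$ be the set of all $\mathbb R^d$-valued Borel functions of $(W_{s_1},\dots,W_{s_n})$, with arbitrary deterministic $s_1,\dots,s_n\in[0,1]$. The $n$th minimal error is
$$e_{n,p}=\inf_{\widehat X\in\mathcal M_n}\|X_1-\widehat X\|_p,\qquad 0<p<\infty .$$
We also put $\overline X_n=\mathbb E[X_1\mid W_{1/n},W_{2/n},\dots,W_1]$.

### 1.1 Previous results

Müller-Gronbach and Yaroslavtseva [17] proved $e_{n,1}\ge cn^{-3/4}$ for $d=1$. They assumed that $\mu$ is bounded, increasing, piecewise Lipschitz with piecewise Lipschitz derivative, and has a jump. This matches their upper bound in [16]. The best related results known to me are the following.

- Ellinger [7] removed monotonicity and boundedness. In [8] he proved the $L^2$ lower bound $cn^{-3/4}$ for scalar equations with non-constant diffusion coefficient $\sigma$. There the drift and $\sigma'$ are Lipschitz on each side of the jump, and the equation must be globally transformable into one with Lipschitz coefficients.
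- For each $s\in(0,1)$, Ellinger, Müller-Gronbach and Yaroslavtseva [9, 10] constructed particular scalar $s$-Hölder drifts with $e_{n,1}\ge cn^{-(1+s)/2}$, and Sobolev analogues with a logarithmic loss. The Euler scheme has rate $(1+s)/2-\varepsilon$ on these classes [4, 5].
- For scalar equations, the lower bound $c/n$ is known under local smoothness and non-degeneracy assumptions [12]. Exact asymptotic constants are known for smooth coefficients [15].
- For systems whose drift is discontinuous along a smooth hypersurface, Rauhögger [19] obtained the upper rate $3/4-\varepsilon$.

These lower bounds are one-dimensional, and they concern piecewise regular or specially constructed drifts. To my knowledge, no asymptotic constant for $e_{n,2}$ was known for a discontinuous drift.

### 1.2 New results

For $f\in L^2(\mathbb R^d)$ with unitary Fourier transform $\hat f$, define
$$\omega(f,h)^2=\int_{\mathbb R^d}|\hat f(\xi)|^2\min\{h^2|\xi|^2,|\xi|^{-2}\}\,d\xi .$$
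For $L\ge1$ we have $\omega(f,h)\le\omega(f,Lh)\le L\,\omega(f,h)$. As an example, $\omega(1_{[0,1]},h)\asymp h^{3/4}$ as $h\to0$.

Call $z$ a *singular point* of $\mu$ if there is no sequence $r_k\downarrow0$ along which $\mu(z+r_k\,\cdot)$ converges weak\* in $L^\infty$ to a constant.

Call $z$ a *jump point* if there are a unit vector $\nu$ and vectors $\mu^+\ne\mu^-$ such that, as $r\downarrow 0$,
$$\mu(z+ry)\to\mu^+1_{\{y\cdot\nu>0\}}+\mu^-1_{\{y\cdot\nu<0\}}\quad\text{in }L^1_{\rm loc}(dy).$$
Write $[\mu](z)=\mu^+-\mu^-$, and let $S_\mu$ be the Borel set of jump points. Every jump point is singular. We denote Hausdorff measure by $\mathcal H^\alpha$.

The lower bounds need only local assumptions. A continuous $(\mathcal F_t)$-adapted process $Y$ *solves* (1) *in* $U$ if, almost surely,
$$Y_t-Y_s=\int_s^t\mu(Y_r)\,dr+W_t-W_s\quad\text{whenever }Y([s,t])\subset U .$$
Nothing is assumed about the dynamics of $Y$ outside $U$.

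**Theorem 1 (lower bounds).** Let $U$ be an open ball on which $\mu$ is not a.e. constant, and let $\chi\in C_c^\infty(U)$. Suppose that $Y$ solves (1) in $U$ and that $\mathbb P(Y_t\in U)>0$ for some $t\in[0,1]$. Each of the following holds, with some $c>0$, for all $n$ and all $\widehat Y\in\mathcal M_n$.

**(a)** $\|Y_1-\widehat Y\|_2\ge c\,(\omega(\chi\mu,1/n)+1/n)$.

**(b)** If $d=1$, then $\mathbb P\big(|Y_1-\widehat Y|\ge c\,(\omega(\chi\mu,1/n)+1/n)\big)\ge c$.

**(c)** Let $\alpha\in[0,d]$ with $\alpha>d-2$. If $U$ contains a Borel set $\Theta$ of singular points with $\mathcal H^\alpha(\Theta)>0$, then
$$\mathbb P\big(|Y_1-\widehat Y|\ge c\,n^{-1/2-(d-\alpha)/4}\big)\ge c .$$
In particular, $\mathcal H^{d-1}(S_\mu\cap U)>0$ implies $\mathbb P(|Y_1-\widehat Y|\ge cn^{-3/4})\ge c$.

**Multiplicative noise.** Let $Z$ be a strong solution of a scalar equation $dZ=b(Z)\,dt+\sigma(Z)\,dW$. Let $O$ be a bounded open interval with $\mathbb P(Z_t\in O)>0$ for some $t\le1$. Assume that, on $\overline O$, the function $b$ is bounded and $\sigma$ is Lipschitz without zeros.

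Let $G$ be a $C^1$ function with $G'=1/\sigma$ on $O$ and affine on each side of $O$. Then $G$ is bi-Lipschitz. By Itô's formula, $G(Z)$ solves (1) in $G(O)$ with $\mu=(b/\sigma-\sigma'/2)\circ G^{-1}$ there. Hence a single jump of $b/\sigma-\sigma'/2$ in $O$ gives
$$\inf_{\widehat Z\in\mathcal M_n}\mathbb P(|Z_1-\widehat Z|\ge cn^{-3/4})\ge c.$$
Thus the case $d=1$ of (c) already contains the $n^{-3/4}$ lower bounds of [17, 7, 8].

**Theorem 2 (exact order).** Suppose that $\mu$ is not a.e. constant and that $(1-\chi)\mu$ is Lipschitz for some $\chi\in C_c^\infty(\mathbb R^d)$. Assume either that $d=1$ and $0<p<\infty$, or that $d\ge2$, $p=2$ and $\mu$ is Lipschitz near $x_0$. Then
$$e_{n,p}\asymp\|X_1-\overline X_n\|_p\asymp\omega(\chi\mu,1/n)+1/n .$$
Consequently, for $0<s<1$,
$$e_{n,p}=O(n^{-(1+s)/2})\iff\chi\mu\in B^s_{2,\infty},\qquad\qquad e_{n,p}=O(n^{-1})\iff\chi\mu\in H^1 .$$

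For the last theorem we assume
$$\mu\in BV_{\rm loc},\qquad |D\mu|(B(x,r))\le Cr^{d-1}\quad\text{for all }x\in\mathbb R^d,\ 0<r\le1. \tag{BV}$$
For $d=1$ this says that the variation of $\mu$ on unit intervals is uniformly bounded. So it covers every drift in the main theorem of [17]. In any dimension, it covers bounded drifts that are Lipschitz on each side of a hyperplane or of the boundary of a bounded $C^1$ domain.

Let $p_t$ be the continuous density of $X_t$. Let $J_t(y)$ be the $L^2(\mathbb P)$-derivative of $y\mapsto X^y_t$, which exists by Lemma 4 below. Define
$$\rho(t)=\int_{S_\mu}p_t(y)\,\mathbb E\big|J_{1-t}(y)\,[\mu](y)\big|^2\,\mathcal H^{d-1}(dy),\qquad
\kappa=\frac{13\sqrt2-15\log(1+\sqrt2)}{45\sqrt\pi}\approx0.0647 .$$
For $d=1$, the integral is a sum over the jumps.

**Theorem 3 (exact constant).** Assume (BV). Then $\|X_1-\overline X_n\|_p\le C_pn^{-3/4}$ for all $p<\infty$, and
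$$\lim_{n\to\infty}n^{3/4}e_{n,2}=\sqrt\kappa\,\Big(\int_0^1\rho(t)^{2/5}dt\Big)^{5/4},$$
$$\lim_{n\to\infty}n^{3/4}\|X_1-\overline X_n\|_2=\sqrt\kappa\,\Big(\int_0^1\rho(t)\,dt\Big)^{1/2}.$$
Both limits are finite. They are positive if and only if $\mathcal H^{d-1}(S_\mu)>0$. In that case $e_{n,p}\asymp n^{-3/4}$ for every $p\in(0,\infty)$.

**Method and scope.** Coupling of noise is due to [17]. Ellinger [8] reduced the scalar $L^2$ error to one-step couplings. The main new device here is to *stop* the coupling as soon as the two solutions have separated. This gives lower bounds in probability without any upper error estimate.

As in [17], the sampling times are deterministic; adaptive sampling can be faster [22]. We do not treat methods that also use integrals of $W$, as [10] does. Our upper bounds are attained by conditional expectations, so they concern the number of evaluations and not the arithmetic cost.

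## 2. Preliminaries

The constants $c,C>0$ may change from line to line. They never depend on $n$, the step size, the grid or the approximation. Let $g_t$ be the density of $W_t$, and let $P_tf=g_t*f$. Matrices carry the operator norm unless stated otherwise. The variance of a random vector is the trace of its covariance matrix.

We use the following standard facts.

**Densities** [3]. The variable $X^x_t$ has a density $p_t(x,y)$ that is continuous in $(t,y)\in(0,1]\times\mathbb R^d$. For some $\gamma\ge1$,
$$0<p_t(x,y)\le Cg_{\gamma t}(y-x). \tag{2}$$
Moreover, let $U_0\Subset U_1$ be balls and $T\in(0,1]$. The transition density of the process killed on leaving $U_1$ is bounded below by a positive constant for $x,y\in U_0$ and $t\in[T/2,T]$.

**Energy inequality.** Let $a_i\ge0$ be adapted to $(\mathcal A_i)$, with $\mathbb E[\sum_{j\ge i}a_j\mid\mathcal A_i]\le A$ for all $i$. Expanding the power and conditioning successively gives
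$$\mathbb E\Big(\sum_ia_i\Big)^m\le m!\,A^m,\qquad m\in\mathbb N. \tag{3}$$

**Krylov's estimate.** Call $Y_t=y+\int_0^tb_s\,ds+W_t$ *admissible* if $b$ is progressively measurable and $|b|\le K$. Put $\|F\|_{(q)}=\sup_z\|F\|_{L^q(B(z,1))}$. Girsanov's theorem and Hölder's inequality give, for $s<t\le 1$,
$$\mathbb E[|F(Y_t)|\mid\mathcal F_s]\le C\|P_{t-s}|F|^2\|_\infty^{1/2}\le C(t-s)^{-1/4}\|F\|_{(2d)} .$$
Integrating over the simplex yields
$$\mathbb E\Big(\int_0^t|F(Y_s)|\,ds\Big)^m\le\frac{m!\,(Ct^{3/4}\|F\|_{(2d)})^m}{\Gamma(1+3m/4)} . \tag{4}$$
In particular, if $\|F\|_{(2d)}<\infty$, every exponential moment of this integral is bounded uniformly over admissible $Y$.

**The resolvent.** Let $R_\lambda=(\lambda-\frac12\Delta)^{-1}$. For bounded $F$ we have $R_\lambda F\in C^1_b$ and $\|\nabla R_\lambda F\|_\infty\le C\lambda^{-1/2}\|F\|_\infty$. The interior $W^{2,q}$ estimate and the Sobolev embedding give
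$$\|\nabla R_\lambda F\|_\infty+\|\nabla^2R_\lambda F\|_{(4d)}\le C_\lambda\|F\|_{(4d)} . \tag{5}$$

For admissible $Y,Y'$, write $\langle F\rangle_s=\int_0^1F(\theta Y_s+(1-\theta)Y'_s)\,d\theta$. The interpolating processes are again admissible. By mollification and (4), Itô's formula applies to $u=R_\lambda F$, and
$$\partial_ku(Y_s)-\partial_ku(Y'_s)=\langle\nabla\partial_ku\rangle_s\,(Y_s-Y_s')\qquad ds\otimes\mathbb P\text{-a.e.} \tag{6}$$

The next lemma is a form of the known differentiability of the flow; compare [11]. We prove the version we need, using Zvonkin's transformation.

**Lemma 4.** There are $\mathcal F_t$-measurable random matrices $J_t(x,y)$, for $t\in[0,1]$ and $x,y\in\mathbb R^d$, such that $J_0=I$,
$$X^x_t-X^y_t=J_t(x,y)(x-y),$$
and the following hold.

1. $\sup_{t,x,y}\|J_t(x,y)\|_p<\infty$ for every $p<\infty$.
2. The map $(t,x,y)\mapsto J_t(x,y)$ is continuous into $L^2(\mathbb P)$.
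3. There is $T_0\in(0,1]$ such that $\|J_t(x,y)-I\|_2\le1/4$ for all $t\le T_0$ and all $x,y$.

In particular, $J_t(y)=J_t(y,y)$ is the $L^2$-derivative of $y\mapsto X^y_t$.

*Proof.* For large $\lambda$, the map $f\mapsto\mu+(\nabla R_\lambda f)\mu$ is a contraction in the supremum norm, and its fixed point satisfies $\|f\|_\infty\le2K$. Then $u=R_\lambda f$ solves $\lambda u-\frac12\Delta u-(\nabla u)\mu=\mu$. Fix $\lambda$ so large that $\|\nabla u\|_\infty\le1/20$. With $\Phi=\mathrm{id}+u$,
$$d\Phi(X^x_t)=\lambda u(X^x_t)\,dt+(I+\nabla u(X^x_t))\,dW_t .$$

Take $Y=X^x$ and $Y'=X^y$, and put
$$Q=I+\langle\nabla u\rangle,\qquad A^0=\lambda\langle\nabla u\rangle Q^{-1},\qquad A^k=\langle\nabla\partial_ku\rangle Q^{-1}\quad(1\le k\le d).$$
By (6), the process $\Phi(X^x)-\Phi(X^y)=Q(X^x-X^y)$ solves the linear equation whose fundamental matrix is given by
$$d\mathcal E=A^0\mathcal E\,dt+\sum_{k=1}^dA^k\mathcal E\,dW^k,\qquad\mathcal E_0=I .$$
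We therefore set $J_t(x,y)=Q_t^{-1}\mathcal E_tQ_0$. This definition also makes sense for $x=y$.

By (4), (5) and Jensen's inequality, $L_t=t+\int_0^t\sum_{k=0}^d|A^k_s|^2ds$ has all exponential moments, uniformly in $x,y$. For $q\ge2$ and suitable $C_q$, Itô's formula shows that $e^{-C_qL_t}|\mathcal E_t|_{\rm HS}^q$ is a nonnegative supermartingale. The maximal inequality bounds the expectation of the square root of its supremum. Cauchy–Schwarz then bounds $\mathbb E\sup_t|\mathcal E_t|^{q/4}$. This proves assertion 1, even with $\sup_t$ inside the norm.

The Itô isometry and (4) now give $\|\mathcal E_t-I\|_2\le Ct^{3/8}$. Since $|J_t-I|\le\frac{21}{19}|\mathcal E_t-I|+\frac2{19}$, assertion 3 follows.

For assertion 2, let $(x_n,y_n)\to(x,y)$, and mark the corresponding objects by $n$. By what was just proved, the solutions converge uniformly on $[0,1]$ in probability, and hence so does $Q_n$. Moreover,
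$$\int_0^1|A^k_n-A^k|^2ds\to0\quad\text{in probability.}$$
This is clear if $\nabla^2u$ is replaced by a continuous function. The general case follows from (4) by approximating $\nabla^2u$ in $L^{4d}$ on a large ball, which the solutions leave with uniformly small probability.

By Itô's formula, $e^{-CL_n}|\mathcal E_n-\mathcal E|^2_{\rm HS}$ is bounded above by a local martingale starting at zero plus $C\int_0^\cdot\sum_k|A_n^k-A^k|^2|\mathcal E|^2ds$. Lenglart's inequality shows that $\mathcal E_n\to\mathcal E$ uniformly in probability. Path continuity and the uniform integrability given by assertion 1 complete the proof. ∎

## 3. The error of one step

For $0<h\le1$ and bounded $f$, define
$$\zeta_h(x)=X^x_h-\mathbb E[X^x_h\mid W_h],\qquad v_h(x)=\mathbb E|\zeta_h(x)|^2,$$
$$Z_hf(x)=\int_0^hf(x+W_s)\,ds-\mathbb E\Big[\int_0^hf(x+W_s)\,ds\,\Big|\,W_h\Big].$$
Clearly $v_h\le K^2h^2$.

Let $W^*$ be a copy of $(W_s)_{s\le1}$ that is conditionally independent of it given $W_1=W_1^*$. Scaling and expanding the squares gives
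$$\begin{aligned}\mathbb E|Z_hf(x)|^2=\frac{h^2}2\int_0^1\!\!\int_0^1\mathbb E\Big[&|f(x+\sqrt hW_s)-f(x+\sqrt hW^*_t)|^2\\&-|f(x+\sqrt hW_s)-f(x+\sqrt hW_t)|^2\Big]ds\,dt .\end{aligned} \tag{7}$$
Here $W_s-W_t^*$ is centred Gaussian with covariance $(s+t-2st)I$.

Part (i) of the next lemma is an estimate of Davie's type [6]. Fourier computations related to part (ii) appear in [1, 9].

**Lemma 5.**

**(i)** We have $\|\zeta_h(x)-Z_h\mu(x)\|_2\le Ch^{3/2}$ for all $x$. For a.e. $x$, the left side is $o(h^{3/2})$ as $h\to0$.

**(ii)** For bounded $f\in L^2$, we have $\int\mathbb E|Z_hf(x)|^2dx\asymp h\,\omega(f,h)^2$, with absolute constants.

**(iii)** Suppose that $\mu$ is not a.e. constant on a ball $U_0$, and let $\chi\in C_c^\infty(U_0)$. Then, for all small $h$,
$$h^{-1}\int_{U_0}v_h(x)\,dx\ge c\,(\omega(\chi\mu,h)^2+h^2).$$

**(iv)** If $z$ is singular, then $\liminf_{h\to0}\ \inf_{|x-z|<\sqrt h}h^{-2}v_h(x)>0$.

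*Proof.* (i) Put $\beta_s=h^{-1/2}W_{hs}$ and $Y_s=h^{-1/2}(X^x_{hs}-x)$. Then $Y$ is admissible for the Brownian motion $\beta$, with a drift $b$ satisfying $|b|\le K\sqrt h$. In particular, $|Y-\beta|\le K\sqrt h$ on $[0,1]$.

For bounded $F$, let $G(F)=\int_0^1(F(Y_s)-F(\beta_s))\,ds$ and $u=R_1F$. Itô's formula gives
$$\int_0^1F(Y_s)\,ds=u(0)-u(Y_1)+\int_0^1\big(u(Y_s)+\nabla u(Y_s)b_s\big)ds+\int_0^1\nabla u(Y_s)\,d\beta_s .$$
Subtract the corresponding identity for $\beta$. Using (4), (5), (6) and the Burkholder–Davis–Gundy inequality, we obtain
$$\|G(F)\|_4\le C\sqrt h\,\|F\|_{(4d)} .$$
For $F_h=\mu(x+\sqrt h\,\cdot)-\mu(x)$ we have $\|\zeta_h(x)-Z_h\mu(x)\|_2\le h\|G(F_h)\|_2$. This proves the first claim.

If $x$ is a Lebesgue point of $\mu$, then $\|F_h1_{B(0,R)}\|_{(4d)}\to0$ for every $R$. Also, $G(F_h1_{B(0,R)^c})$ vanishes unless $\sup_{s\le1}|\beta_s|\ge R-K$. Hence
$$\limsup_{h\to0}h^{-1/2}\|G(F_h)\|_2\le C\,\mathbb P\Big(\sup_{s\le 1}|W_s|\ge R-K\Big)^{1/4}.$$
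Letting $R\to\infty$ proves the second claim.

(ii) By (7) and Plancherel's theorem, the integral equals $h^2\int|\hat f(\xi)|^2\psi(h|\xi|^2)\,d\xi$, where
$$\psi(r)=\int_0^1\!\!\int_0^1\big(e^{-r|s-t|/2}-e^{-r(s+t-2st)/2}\big)ds\,dt .$$
Since $s+t-2st>|s-t|$ on $(0,1)^2$, the continuous function $\psi$ is positive on $(0,\infty)$. As $r\to0$, we have $\psi(r)\sim r/12$.

As $r\to\infty$, the integral of the first exponential is asymptotic to $4/r$. The integral of the second is $O(r^{-2})$, because $s+t-2st\ge\frac12\min\{s+t,2-s-t\}$. Thus $\psi(r)\asymp\min\{r,1/r\}$, which proves (ii).

(iii) The Gaussian vector $\eta=\int_0^h(W_s-\frac shW_h)\,ds$ is independent of $W_h$, and $\mathbb E|\eta|^2=dh^3/12$. Gaussian integration by parts gives
$$\mathbb E[Z_h\mu(x)\,\eta^\top]=\int_0^h\frac{s(h-s)}2\,\nabla P_s\mu(x)\,ds .$$
Choose $\varphi\in C_c^\infty(U_0)$ with $\int\mu\otimes\nabla\varphi\,dx\ne0$. Then
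$$h^{-3}\int\varphi(x)\,\mathbb E[Z_h\mu(x)\,\eta^\top]\,dx\to-\frac1{12}\int\mu\otimes\nabla\varphi\,dx .$$
By Cauchy–Schwarz, $\int_{U_0}\mathbb E|Z_h\mu|^2\ge ch^3$ for small $h$. By (i) and dominated convergence, also $\int_{U_0}v_h\ge ch^3$ for small $h$.

Next, $\|\chi(\cdot+y)-\chi\|_{L^2}\le C|y|$. So $Z_h(\chi\mu)-\chi Z_h\mu$ has norm at most $Ch^{3/2}$ in $L^2(dx\otimes\mathbb P)$. Together with (i) and (ii), this gives
$$h\,\omega(\chi\mu,h)^2\le C\int_{U_0}v_h+Ch^3\le C\int_{U_0}v_h .$$

(iv) Suppose that $h_k\to0$, $x_k=z+\sqrt{h_k}\,a_k$ with $|a_k|<1$, and $h_k^{-2}v_{h_k}(x_k)\to0$. Along a subsequence, $a_k\to a$ and $\mu(z+\sqrt{h_k}\,\cdot)\to f$ weak\*. Then $f_k=\mu(x_k+\sqrt{h_k}\,\cdot)$ converges weak\* to $\phi=f(a+\cdot)$. By (i) and scaling, $\|Z_1f_k(0)\|_2\to0$.

Let $\ell:[0,1]\to\mathbb R^d$ be Lipschitz with $\ell_0=\ell_1=0$. The density $M=\exp(\int_0^1\dot\ell\cdot dW-\frac12\int_0^1|\dot\ell|^2ds)$ is independent of $W_1$. By the Cameron–Martin formula,
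$$\mathbb E[M\,Z_1f_k(0)]=\int_0^1\big(P_sf_k(\ell_s)-P_sf_k(0)\big)ds .$$
In the limit we get $\int_0^1(P_s\phi(\ell_s)-P_s\phi(0))\,ds=0$.

Now let $\ell$ converge boundedly and pointwise to $y1_{(s_1,s_2)}$, with $y$ and $0<s_1<s_2<1$ arbitrary. It follows that $P_s\phi(y)=P_s\phi(0)$ for all $y$ and all $s\in(0,1)$. Hence $\phi$, and therefore $f$, is a.e. constant. This contradicts the singularity of $z$. ∎

## 4. Stopped coupling and the proof of Theorem 1

Fix open balls $U_0\Subset U_1\Subset U$ and put $r=\frac14\operatorname{dist}(U_1,U^c)$. Fix $T\in(0,T_0]$ so small that
$$4KT\le r,\qquad\mathbb P\Big(\sup_{s\le T}|W_s|>r\Big)\le\tfrac14 . \tag{8}$$
For $n\in\mathbb N$, put $N=4n$, $h=T/N$ and $t_i=ih$.

**Proposition 6.** Suppose that, for all large $n$, we have Borel functions $w_h$ with
$$0\le w_h\le v_h1_{U_0},\qquad a_h:=h^{-1}\int w_h\,dx\ge c_0h^2,$$
where $c_0>0$. Then there are $c>0$ and $n_0$ with the following property. For all $n\ge n_0$, all $x\in U_0$ and every Borel function $\widehat X$ of at most $n$ values of $W$ at fixed times in $[0,T]$,
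$$\mathbb E\big[|X^x_T-\widehat X|^2\,1_{\mathcal S}\big]\ge c\,a_h,\qquad\text{where }\mathcal S=\{X^x([0,T])\subset U\}. \tag{9}$$
If in addition
$$\sup_y\sum_{j=0}^{N-1}\mathbb E\,w_h(X^y_{jh})\le C_0a_h \tag{10}$$
for all large $n$, then $c$ and $n_0$ can be chosen so that also
$$\mathbb P\big(|X^x_T-\widehat X|\ge c\sqrt{a_h},\ \mathcal S\big)\ge c . \tag{11}$$

*Proof.* In this proof we write $X=X^x$.

**Step 1: the coupling.** Let $\mathcal I$ be the set of indices $i\in\{N/2+1,\dots,N\}$ for which the cell $(t_{i-1},t_i)$ contains no sampling time. Then $|\mathcal I|\ge N/4$.

Decompose $W$ into its piecewise linear interpolation at the points $t_i$ and independent Brownian bridges on the cells. Let $W'$ be obtained by replacing the bridges with index in $\mathcal I$ by independent copies. Let $X'$ solve (1) from $x$ with noise $W'$, and put $\mathcal A_i=\sigma(W_s,W'_s:s\le t_i)$. Since $W$ and $W'$ agree on the grid, $X_{t_i}-X'_{t_i}$ changes by at most $2Kh$ in each step.

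For $\varepsilon\in(0,\infty]$, define
$$\tau=N\wedge\min\{i:|X_{t_i}-X'_{t_i}|\ge\varepsilon\ \text{ or }\ X_{t_i}\notin U_1\},\qquad D=X_{t_\tau}-X'_{t_\tau}.$$
Let $\widetilde W$ equal $W'$ on $[0,t_\tau]$ and $W$ on $[t_\tau,T]$.

On the $i$th cell, $\widetilde W$ follows either $W'$ or $W$, and the choice is $\mathcal A_{i-1}$-measurable. In both cases the increments on the cell form a Brownian path independent of $\mathcal A_{i-1}$. So $\widetilde W$ is a Brownian motion. It agrees with $W$ at every sampling time. Therefore the solution $\widetilde X$ driven by $\widetilde W$ satisfies
$$(\widetilde X,\widehat X)\overset{\rm law}=(X,\widehat X). \tag{12}$$
Also $\widetilde X=X'$ on $[0,t_\tau]$. Put $\widetilde{\mathcal S}=\{\widetilde X([0,T])\subset U\}$.

**Step 2: the solutions separate.** Let $m_i(y)=\mathbb EX^y_{T-t_i}$. By Lemma 4(3),
$$\tfrac34|y-y'|\le|m_i(y)-m_i(y')|\le\tfrac54|y-y'| .$$
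The sequence $M_i=m_i(X_{t_i})-m_i(X'_{t_i})=\mathbb E[X_T-X'_T\mid\mathcal A_i]$ is a martingale with $M_0=0$.

Fix $i\in\mathcal I$ and let $\mathcal B_i=\mathcal A_{i-1}\vee\sigma(W'_s:s\le t_i)$. This $\sigma$-field determines $X_{t_{i-1}}$ and $W_{t_i}-W_{t_{i-1}}$, and it is independent of the $i$th bridge of $W$. The increment $M_i-M_{i-1}$ differs from $m_i(X_{t_i})$ by a $\mathcal B_i$-measurable variable. Since a variance is half the mean square distance between two independent copies,
$$\mathbb E[|M_i-M_{i-1}|^2\mid\mathcal A_{i-1}]\ge\tfrac9{16}\,\mathbb E[\operatorname{Var}(X_{t_i}\mid\mathcal B_i)\mid\mathcal A_{i-1}]=\tfrac9{16}\,v_h(X_{t_{i-1}}).$$
Optional stopping yields
$$\mathbb E\sum_{i\in\mathcal I,\ i\le\tau}w_h(X_{t_{i-1}})\le\tfrac{16}9\,\mathbb E|M_\tau|^2\le3\,\mathbb E|D|^2 .$$

On the event $\{|D|<\varepsilon\}$, the sum on the left equals
$$V=\sum_{i\in\mathcal I}w_h(X_{t_{i-1}})\,1_{\{X_{t_j}\in U_1\text{ for all }j<i\}} .$$
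The lower bound for the killed density gives $\mathbb EV\ge c|\mathcal I|\int w_h\ge c_1a_h$, with $c_1>0$. Hence
$$c_1a_h\le3\,\mathbb E|D|^2+\mathbb E[V1_{\{|D|\ge\varepsilon\}}]. \tag{13}$$

**Step 3: the separation persists.** Let $G\in\mathcal A_\tau$ be the event that both $W$ and $W'$ oscillate by at most $r$ on each of the first $\tau$ cells. Then $\mathbb P(G^c)\le CNe^{-c/h}$. On $G$, both $X$ and $\widetilde X$ stay within distance $r+2KT$ of $U_1$ up to time $t_\tau$.

After $t_\tau$, both are driven by the same Brownian increments, which are independent of $\mathcal A_\tau$. By (8), on $G$ both remain in $U$ with conditional probability at least $3/4$. By Lemma 4(3) and Chebyshev's inequality, $|X_T-\widetilde X_T|\ge|D|/2$ with conditional probability at least $3/4$. Thus
$$\mathbb P\big(|X_T-\widetilde X_T|\ge|D|/2,\ \mathcal S\cap\widetilde{\mathcal S}\ \big|\ \mathcal A_\tau\big)\ge\tfrac12\quad\text{on }G. \tag{14}$$

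**Step 4: proof of (9).** Take $\varepsilon=\infty$. By (13), $\mathbb E|D|^2\ge c_1a_h/3$. Since $|D|\le2KT$ and $a_h\ge c_0h^2$, we have $\mathbb E[|D|^21_G]\ge c_1a_h/4$ for large $n$. By (12) and (14),
$$4\,\mathbb E[|X_T-\widehat X|^21_{\mathcal S}]\ge\mathbb E[|X_T-\widetilde X_T|^21_{\mathcal S\cap\widetilde{\mathcal S}}]\ge\tfrac18\,\mathbb E[|D|^21_G].$$
This proves (9).

**Step 5: proof of (11).** Take $\varepsilon^2=c_1a_h/12$ and put $q=\mathbb P(|D|\ge\varepsilon)$. Since $|D|\le\varepsilon+2Kh$, we have $\mathbb E|D|^2\le2\varepsilon^2+8K^2h^2q$. By (10), the Markov property and (3), $\mathbb EV^2\le2C_0^2a_h^2$. So (13) gives
$$\tfrac12c_1a_h\le24K^2h^2q+\sqrt2\,C_0\,a_h\sqrt q .$$
As $h^2\le a_h/c_0$, it follows that $q\ge c>0$. By (12) and (14),
$$2\,\mathbb P(|X_T-\widehat X|\ge\varepsilon/4,\ \mathcal S)\ge\mathbb P(|X_T-\widetilde X_T|\ge\varepsilon/2,\ \mathcal S\cap\widetilde{\mathcal S})\ge\tfrac12\big(q-\mathbb P(G^c)\big).$$
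This proves (11) for large $n$. ∎

### Proof of Theorem 1

**Reduction to Proposition 6.** Fix a time $s$. On $\{Y_s\in U\}$, the process $Y$ agrees with the solution of (1) started from $Y_s$ at time $s$, until that solution leaves $U$. To see this, continue $Y$ after its exit time by solving (1), and use pathwise uniqueness. By Girsanov's theorem, a solution started in $U$ stays there until time 1 with positive probability. Hence $\mathbb P(Y_1\in U)>0$.

Choose a ball $U_0\Subset U$ so large that

- $\operatorname{supp}\chi\subset U_0$ and $\mu$ is not a.e. constant on $U_0$;
- $\mathbb P(Y_1\in U_0)>0$;
- in case (c), $\mathcal H^\alpha(\Theta\cap U_0)>0$.

Choose $U_1$ and $T$ as above. By continuity of $Y$, we may also require $\mathbb P(Y_{1-T}\in U_0)>0$.

Condition on $\mathcal F_{1-T}$. Then $\widehat Y$ becomes a Borel function of at most $n$ values of the Brownian motion $W_{1-T+\cdot}-W_{1-T}$. On $\{Y_{1-T}\in U_0\}$, apply Proposition 6 with $x=Y_{1-T}$. On $\mathcal S$ we have $Y_1=X^x_T$. So, for large $n$, (9) gives $\|Y_1-\widehat Y\|_2\ge c\sqrt{a_h}$, and (11) gives $\mathbb P(|Y_1-\widehat Y|\ge c\sqrt{a_h})\ge c$.

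The finitely many remaining $n$ are covered by decreasing $c$, since $\mathcal M_n$ increases with $n$. It remains to choose $w_h$. Recall that $h=T/(4n)$.

**Parts (a) and (b).** Take $w_h=v_h1_{U_0}$. Lemma 5(iii) gives $a_h\ge c(\omega(\chi\mu,h)^2+h^2)$, which proves (a). If $d=1$, then (2) gives
$$\sum_{j=0}^{N-1}\mathbb E\,w_h(X^y_{jh})\le K^2h^2+C\sum_{j=1}^{N-1}(jh)^{-1/2}\int w_h\le Ca_h .$$
This is (10), and (b) follows.

**Part (c).** By Frostman's lemma [14, Theorem 8.8], there is a finite nonzero measure $m$ with compact support in $\Theta\cap U_0$ and $m(B(x,R))\le R^\alpha$ for all $x,R$. For $\alpha=0$, take a Dirac mass. The sets
$$\Theta_k=\{z:\ v_h(x)\ge h^2/k\ \text{ whenever }0<h\le1/k\text{ and }|x-z|<\sqrt h\}$$
are closed, and they cover $\Theta$ by Lemma 5(iv). After restricting $m$, we may assume that it is supported in one $\Theta_k$.

Using open balls, define
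$$w_h(x)=k^{-1}h^{2-\alpha/2}\,m(B(x,\sqrt h)),\qquad\theta=(d-\alpha)/2\in[0,1).$$
Then $w_h\le v_h1_{U_0}$ for small $h$, and $a_h=ch^{1+\theta}\ge ch^2$.

Covering $\mathbb R^d$ by cubes of side $\sqrt t$ shows that $\|g_t*m\|_\infty\le Ct^{-\theta}$. Hence, by (2), for $h\le t\le1$,
$$\mathbb E\,w_h(X^y_t)\le Ch^{2+\theta}(g_{2\gamma t}*m)(y)\le C\,h\,a_h\,t^{-\theta}.$$
Sum this over $t=jh$, $1\le j<N$, and use $w_h\le h^2$ for $j=0$. Since $\theta<1$, we obtain (10). Finally, $\sqrt{a_h}=ch^{1/2+(d-\alpha)/4}$, which proves (c). ∎

## 5. Upper bounds and the proof of Theorem 2

We use a decomposition of Efron–Stein type. Let $\pi=\{0=t_0<\dots<t_n=1\}$ be a grid, with steps $h_i=t_i-t_{i-1}$ and mesh $|\pi|=\max_ih_i$. Let $B^1,\dots,B^n$ be the bridges of $W$ on its cells. Put
$$\mathcal G_i=\sigma(W_{t_1},\dots,W_{t_n},B^1,\dots,B^i),\qquad D_i=\mathbb E[X_1\mid\mathcal G_i]-\mathbb E[X_1\mid\mathcal G_{i-1}] .$$
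Then $X_1-\mathbb E[X_1\mid\mathcal G_0]=\sum_iD_i$. The smallest $L^2$ error $e(\pi)$ achievable on this grid satisfies
$$e(\pi)^2=\sum_{i=1}^n\mathbb E|D_i|^2 . \tag{15}$$

Let $X^{(i)}$ be the solution obtained by replacing only $B^i$ by an independent copy $\widetilde B^i$. Put $\delta_i=X_{t_i}-X^{(i)}_{t_i}$. From now on, let $\mathcal A_i=\mathcal F_{t_i}\vee\sigma(\widetilde B^1,\dots,\widetilde B^i)$ and $\Sigma_h(y)=\mathbb E[\zeta_h(y)\zeta_h(y)^\top]$. Then
$$D_i=\mathbb E[X_1-X_1^{(i)}\mid\mathcal G_i],\qquad|\delta_i|\le2Kh_i,\qquad\mathbb E[\delta_i\delta_i^\top\mid\mathcal A_{i-1}]=2\Sigma_{h_i}(X_{t_{i-1}}). \tag{16}$$

After time $t_i$, the processes $X$ and $X^{(i)}$ have the same noise. By Lemma 4(1), we may write $|X_1-X_1^{(i)}|=\Lambda_i|\delta_i|$, where $\mathbb E[\Lambda_i^q\mid\mathcal A_i]\le C_q$ for every $q\ge 1$. In particular,
$$\mathbb E|D_i|^2\le C\,\mathbb E\,v_{h_i}(X_{t_{i-1}}). \tag{17}$$

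**Lemma 7.** Let $h=1/n$ and $A_h=h^2+\sup_y\sum_{j=0}^{n-1}\mathbb E\,v_h(X^y_{jh})$. Then $\|X_1-\overline X_n\|_p\le C_p\sqrt{A_h}$ for every $p<\infty$.

*Proof.* Take the equidistant grid. It suffices to treat $p=2m$ with $m\in\mathbb N$. Stein's inequality [20] states that, for any filtration, any random variables $\xi_i$ and $1<p<\infty$,
$$\Big\|\Big(\sum_i|\mathbb E[\xi_i\mid\mathcal G_i]|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_i|\xi_i|^2\Big)^{1/2}\Big\|_p .$$
Combined with Burkholder's inequality and (16), it gives
$$\mathbb E|X_1-\overline X_n|^{2m}\le C\,\mathbb E\Big(\sum_i\Lambda_i^2|\delta_i|^2\Big)^m .$$

Let $S=\sum_i|\delta_i|^2$. By (16) and the Markov property, $\mathbb E[\sum_{j\ge i}|\delta_j|^2\mid\mathcal A_i]\le CA_h$. So (3) gives $\mathbb ES^k\le C_kA_h^k$ for all $k$. Jensen's inequality with weights $|\delta_i|^2/S$, followed by Cauchy–Schwarz, yields
$$\mathbb E\Big(\sum_i\Lambda_i^2|\delta_i|^2\Big)^m\le\mathbb E\Big[S^{m-1/2}\Big(\sum_i\Lambda_i^{4m}|\delta_i|^2\Big)^{1/2}\Big]\le(\mathbb ES^{2m-1})^{1/2}(C\,\mathbb ES)^{1/2}\le CA_h^m .\qquad∎$$

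### Proof of Theorem 2

The lower bounds follow from Theorem 1(a),(b), with $Y=X$ and $U$ a large ball.

For the upper bounds, let $h=1/n$. Since $(1-\chi)\mu$ is Lipschitz, Lemma 5(i) gives
$$v_h(y)\le C\,\mathbb E|Z_h(\chi\mu)(y)|^2+Ch^3 .$$

If $d=1$, then (2) and Lemma 5(ii) give $\mathbb E\,v_h(X^y_t)\le Ct^{-1/2}h\,\omega(\chi\mu,h)^2+Ch^3$ for $t>0$. Using $v_h\le K^2h^2$ at $t=0$, we get $A_h\le C(\omega(\chi\mu,h)^2+h^2)$. Now apply Lemma 7.

If $d\ge2$, there is a ball $B$ centred at $x_0$ such that $|\mu(y+z)-\mu(y)|\le C|z|$ for all $y\in B$ and all $z$. Hence $v_h\le Ch^3$ on $B$. Outside $B$, the densities $p_t$ are bounded uniformly in $t$, by (2). Thus $\mathbb E\,v_h(X_t)\le Ch\,\omega(\chi\mu,h)^2+Ch^3$ for all $t\in[0,1]$. Now apply (15) and (17).

It remains to prove the two equivalences. A function $f\in L^2$ belongs to $B^s_{2,\infty}$ exactly when $\int_{R\le|\xi|\le2R}|\hat f|^2=O(R^{-2s})$ as $R\to\infty$. For $0<s<1$, summing over dyadic shells shows that this implies $\omega(f,h)^2=O(h^{1+s})$. The converse follows by keeping only the shell with $R=h^{-1/2}$. Finally, $h^{-2}\omega(f,h)^2$ increases to $\int|\xi|^2|\hat f|^2$ as $h\downarrow0$, which gives the statement about $H^1$. ∎

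## 6. Proof of Theorem 3

### Step 1: a priori bounds

By (BV) and a covering by cubes, $\|g_t*|D\mu|\|_\infty\le Ct^{-1/2}$ for $t$ in any bounded subset of $(0,\infty)$. The Gaussian $L^1$ Poincaré inequality gives
$$\operatorname{Var}(\mu(y+W_s))\le2K\,\mathbb E|\mu(y+W_s)-P_s\mu(y)|\le C\sqrt s\,(g_s*|D\mu|)(y).$$
Also $\mathbb E|Z_h\mu(y)|^2\le h\int_0^h\operatorname{Var}(\mu(y+W_s))\,ds$. By Lemma 5(i),
$$v_h(y)\le Ch\int_0^h\sqrt s\,(g_s*|D\mu|)(y)\,ds+Ch^3 .$$
Convolution with $g_t$ gives $\|P_tv_h\|_\infty\le Ch^{5/2}(t+h)^{-1/2}$ for $0\le t\le2\gamma$. Consequently, for all $y$, all $t\in[0,1]$ and every ball $B$,
$$\mathbb E\,v_h(X^y_t)\le Ch^{5/2}(t+h)^{-1/2},\qquad\int_Bv_h\le C_Bh^{5/2}. \tag{18}$$

For $|y-x_0|>R$ and $t\le 1$, (2) gives $p_t(y)\le Ce^{-cR^2}g_{2\gamma t}(y-x_0)$. Hence
$$\mathbb E[v_h(X_t)1_{\{|X_t-x_0|>R\}}]\le Ce^{-cR^2}h^{5/2}(t+h)^{-1/2}. \tag{19}$$

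By (18), $A_h\le Ch^{3/2}$. So Lemma 7 gives $\|X_1-\overline X_n\|_p\le C_pn^{-3/4}$. By (17) and (18), every grid satisfies
$$\mathbb E|D_i|^2\le Ch_i^{5/2}t_i^{-1/2}. \tag{20}$$

The matrix field $H(t,y)=\mathbb E[J_{1-t}(y)^\top J_{1-t}(y)]$ is bounded and continuous, by Lemma 4. On $S_\mu$ we have $|[\mu]|^2\mathcal H^{d-1}\le2K|D\mu|$. It follows that $\rho(t)\le Ct^{-1/2}$, and that the region $|y-x_0|>R$ contributes at most $Ce^{-cR^2}t^{-1/2}$ to $\rho(t)$. Hence $\rho$ is integrable and continuous on $(0,1]$.

Since $J_0=I$ and $p_1>0$, we have $\rho(1)>0$ if $\mathcal H^{d-1}(S_\mu)>0$. In that case Theorem 1(c) also gives $e_{n,p}\ge c_pn^{-3/4}$ for all $p>0$. Otherwise $\rho\equiv0$. It remains to prove the two limits.

### Step 2: the limit of the one-step covariance

Let $f=e\cdot\mu$ for a fixed $e\in\mathbb R^d$. For $\varphi\in C_c(\mathbb R^d)$ and $a,b\in\mathbb R^d$, we claim that
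$$\lim_{r\downarrow0}\frac1r\int\varphi(y)\,|f(y+ra)-f(y+rb)|^2dy=\int_{S_\mu}\varphi\,(e\cdot[\mu])^2\,|\nu\cdot(a-b)|\,d\mathcal H^{d-1}. \tag{21}$$
Formulas of this kind are due to Poliakovsky [18]. Here is a proof.

By (BV), the boundedness of $f$ and the translation estimate for BV functions, the expression under the limit is bounded by $C\|\varphi\|_\infty|a-b|$. Here $C$ depends on the size of the support of $\varphi$, but not on $r,a,b$. By translation and the uniform continuity of $\varphi$, we may therefore assume $b=0$. By scaling, we may assume $|a|=1$.

For $d=1$ and $a=1$, the expression equals
$$\iint k_r(s,t)\,Df(ds)\,Df(dt),\qquad k_r(s,t)=\frac1r\int\varphi(y)\,1_{\{s,t\in(y,y+r]\}}\,dy .$$
For $r\le1$, the kernels $k_r$ are uniformly bounded and supported in a fixed compact set. They converge pointwise to $\varphi(s)1_{\{s=t\}}$. So the limit is $\sum_s\varphi(s)\,Df(\{s\})^2$, as claimed.

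For general $d$, apply this on each line parallel to $a$. By the slicing theorems for BV functions [2, §3.11], the local variations of the slices are integrable over the lines, which justifies dominated convergence. The same theorems show that, on almost every line, the jumps of the slice are the jumps of $f$ on that line. The area formula for the rectifiable set $S_\mu$ then gives (21).

Insert (21) into (7) with $r=\sqrt h$. The bound $C|a-b|$ permits dominated convergence. A centred normal variable with variance $v$ has first absolute moment $\sqrt{2v/\pi}$. Therefore
$$h^{-5/2}\int\varphi(y)\,\mathbb E|Z_hf(y)|^2dy\to\kappa\int_{S_\mu}\varphi\,(e\cdot[\mu])^2\,d\mathcal H^{d-1},$$
with
$$\kappa=\frac1{\sqrt{2\pi}}\int_0^1\!\!\int_0^1\big(\sqrt{s+t-2st}-\sqrt{|s-t|}\big)ds\,dt=\frac1{\sqrt{2\pi}}\Big(\frac{10}9-\frac{\sqrt2}3\log(1+\sqrt2)-\frac8{15}\Big).$$
This is the constant in the theorem. It equals the constant found by Ivanovs and Podolskij [13] for optimal estimation of Brownian occupation times.

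By Lemma 5(i),
$$|\Sigma_h-\mathbb E[Z_h\mu\,(Z_h\mu)^\top]|\le Ch^{3/2}\big(\sqrt{v_h}+h^{3/2}\big).$$
By (18), the integral of the right side over a ball is $O(h^{11/4})$. Polarization in $e$ now shows that, for every continuous, compactly supported, symmetric matrix field $\Psi$,
$$h^{-5/2}\int\operatorname{tr}(\Psi\,\Sigma_h)\,dy\to\kappa\int_{S_\mu}[\mu]^\top\Psi\,[\mu]\,d\mathcal H^{d-1}. \tag{22}$$
By (18), this convergence is uniform over any family of fields that has a common compact support and is compact in the supremum norm.

### Step 3: the contribution of one cell

Fix $\eta>0$. We claim that, as $|\pi|\to0$,
$$\mathbb E|D_i|^2=h_i^{5/2}\big(\kappa\rho(t_i)+o(1)\big), \tag{23}$$
uniformly over all grids and all $i$ with $t_{i-1}\ge\eta$.

Let $\mathcal K_i=\sigma(W_{t_j}-W_{t_i}:j>i)$. Let $F_i(y)$ be the conditional expectation, given $\mathcal K_i$, of the value at time 1 of the solution started from $y$ at time $t_i$. We take the jointly measurable version obtained by integrating out the later bridges. Then $\mathbb E[X_1\mid\mathcal G_i]=F_i(X_{t_i})$. Given $\mathcal G_{i-1}$, the variables $F_i(X_{t_i})$ and $F_i(X^{(i)}_{t_i})$ are independent and identically distributed.

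Let $\widehat J_i(y,y')$ be the conditional expectation, given $\mathcal K_i$, of the matrix $J_{1-t_i}(y,y')$ built from $W_{t_i+\cdot}-W_{t_i}$. Put $H_i=\mathbb E[\widehat J_i^\top\widehat J_i]$. We have $F_i(y)-F_i(y')=\widehat J_i(y,y')(y-y')$, and $\mathcal K_i$ is independent of $\mathcal A_i$. Hence
$$\mathbb E|D_i|^2=\tfrac12\mathbb E|F_i(X_{t_i})-F_i(X_{t_i}^{(i)})|^2=\tfrac12\mathbb E\big[\delta_i^\top H_i(X_{t_i},X^{(i)}_{t_i})\,\delta_i\big]. \tag{24}$$
The fields $H_i$ are uniformly bounded, by Lemma 4(1).

Conditional expectation given the values of a Brownian motion on a grid of $[0,1]$ converges strongly to the identity on $L^2(\mathcal F_1)$ as the mesh tends to zero. Indeed, bounded continuous path functionals are dense, and the piecewise linear interpolants converge uniformly. Since these operators are contractions, the convergence is uniform on compact subsets of $L^2$.

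We apply this to the shifted grid $\{t_j-t_i\}_{j\ge i}$, extended to a grid of $[0,1]$ with mesh at most $|\pi|$. The extension does not affect the conditional expectation of $J_{1-t_i}$, because the added increments are independent of the path up to time $1-t_i$. By Lemma 4(2), the set of all $J_t(y,y')$ with $t\le1$ and $y,y'$ in a compact set is compact in $L^2$. It follows that
$$H_i(y',y'')-H(t_i,y)\to0\quad\text{as }|\pi|+|y'-y|+|y''-y|\to0, \tag{25}$$
uniformly in $i$ and in $y$ from a bounded set.

Choose $\varphi_R\in C_c(\mathbb R^d;[0,1])$ equal to 1 on $\overline{B(x_0,R)}$. Insert the factor $\varphi_R(X_{t_{i-1}})$ into the last expectation in (24). By (16) and (19), this changes it by at most $C_\eta e^{-cR^2}h_i^{5/2}$.

Outside an event of probability $O(h_i)$ we have $|W_{t_i}-W_{t_{i-1}}|\le h_i^{1/4}$. Then both $X_{t_i}$ and $X^{(i)}_{t_i}$ lie within $h_i^{1/4}+Kh_i$ of $X_{t_{i-1}}$. Since $|\delta_i|\le2Kh_i$, the exceptional event contributes $O(h_i^3)$. Also $\mathbb E|\delta_i|^2\le C_\eta h_i^{5/2}$, by (18). So (25) allows us to replace $H_i(X_{t_i},X^{(i)}_{t_i})$ by $H(t_i,X_{t_{i-1}})$ at a cost of $o(h_i^{5/2})$.

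By (16), the resulting expression is
$$\int\varphi_R(y)\,p_{t_{i-1}}(y)\operatorname{tr}\big(H(t_i,y)\,\Sigma_{h_i}(y)\big)\,dy .$$
The map $(s,t)\mapsto\varphi_R\,p_s\,H(t,\cdot)$ is continuous from $[\eta,1]^2$ into the supremum norm. Hence (22) applies uniformly, and $p_{t_{i-1}}$ may be replaced by $p_{t_i}$. Letting $R\to\infty$ and using the tail bound for $\rho$ from Step 1 proves (23).

### Step 4: optimization over grids

The optimization follows the classical argument for smooth coefficients; see, for example, [15].

**Lower bound.** Given any $n$ sampling times, add the points $j/\lceil\sqrt n\rceil$ for $1\le j\le\lceil\sqrt n\rceil$. This cannot increase the minimal error. The resulting grid $\pi$ has at most $n+\lceil\sqrt n\rceil$ cells and mesh at most $n^{-1/2}$. By (15), Hölder's inequality and (23),
$$(n+\lceil\sqrt n\rceil)^{3/5}\,e(\pi)^{4/5}\ge\sum_i(\mathbb E|D_i|^2)^{2/5}\ge\int_\eta^1(\kappa\rho(t))^{2/5}dt-o(1),$$
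uniformly in the original sampling times. Letting $n\to\infty$ and then $\eta\to0$ gives
$$\liminf_{n\to\infty}n^{3/2}e_{n,2}^2\ge\kappa\Big(\int_0^1\rho^{2/5}\Big)^{5/2}.$$

**Upper bound.** Let $\phi$ be continuous on $(0,1]$ and bounded above and below by positive constants. Define the grid $\pi_n$ by $\int_0^{t_i}\phi=\frac in\int_0^1\phi$. Then $h_i\le C/n$, and $nh_i\phi(t_i)\to\int_0^1\phi$ uniformly for $t_{i-1}\ge\eta$.

By (20), the cells with $t_{i-1}<\eta$ contribute at most $C(\eta+|\pi_n|)^{1/2}$ to $n^{3/2}e(\pi_n)^2$. Hence (15) and (23) give
$$\lim_{n\to\infty}n^{3/2}e(\pi_n)^2=\kappa\Big(\int_0^1\phi\Big)^{3/2}\int_0^1\rho\,\phi^{-3/2}. \tag{26}$$
The choice $\phi=1$ gives the limit for $\overline X_n$.

Now take $\phi_k=\min\{k,\max\{\rho^{2/5},1/k\}\}$. Then $\phi_k\le1+\rho^{2/5}$ and $\rho\,\phi_k^{-3/2}\le\rho^{2/5}+\rho$. By dominated convergence, the right side of (26) tends to $\kappa(\int_0^1\rho^{2/5})^{5/2}$ as $k\to\infty$. Since $e_{n,2}\le e(\pi_n)$, this matches the lower bound and completes the proof. ∎
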